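\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgnvar}{sgnvar}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Descartes' rule of signs as an exact count]{Descartes' Rule of Signs as an Exact Count,\\ for Circuits and Beyond}
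\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Descartes bound of Bihan, Dickenstein and Forsg{\aa}rd for circuits holds for all complex solutions in an explicit sector, and that it is generically their exact number. We then extend the rule to arbitrary supports. For $n+3$ monomials, under two convexity conditions, it allows at most $m^2$ positive solutions, where $m$ counts the cyclic descents of a permutation. This bound is attained for every support in an explicit open family. No rule of the same form is sharp for all supports with $n+3$ points.
\end{abstract}

\maketitle

\section{Introduction}

Descartes' rule of signs says that a real polynomial in one variable has no more positive roots than there are sign changes in its list of coefficients. We write $\sgnvar(c)$ for the number of sign changes of a finite sequence $c$, zeros being ignored. This paper is about the analogous question for systems
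\begin{equation}\label{E:system}
\sum_{j=0}^{N-1}c_{i,j}\,x^{a_j}=0,\qquad i=1,\dots,n.
\end{equation}
The support $\A=\{a_0,\dots,a_{N-1}\}\subset\Z^n$ has $N=n+d+1$ points and affinely spans $\R^n$, and $C=(c_{i,j})$ is a real matrix of rank $n$. Let $n_\A(C)$ be the number of positive solutions. Here and below we count the solutions that are isolated in $(\C^*)^n$, with their multiplicities. Let $A$ be the matrix with columns $(1,a_j)$. We fix Gale duals $B$ and $P$, that is, real matrices whose columns are bases of $\ker A$ and $\ker C$. Their rows are denoted by $b_j\in\R^d$ and $P_j\in\R^{d+1}$. The matrix $C$ is \emph{uniform} if none of its maximal minors vanishes.

For circuits, where $d=1$, a first rule of signs was found by Bihan and Dickenstein~\cite{BD}. Bihan, Dickenstein and Forsg{\aa}rd \cite[Theorems~2.4 and~3.4]{BDF} improved it to
\begin{equation}\label{E:BDF}
n_\A(C)\le 1+\sgnvar(\mu),
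\end{equation}
and proved that this is sharp for every circuit. Here $\mu$ is a sequence of partial sums of the $b_j$, in an order read off from the signs of the minors of $C$. Bihan \cite{B2} has since localized \eqref{E:BDF} to subsets of the positive orthant.

For general $d$ and $n\ge2$, the bound of Bihan and Sottile \cite{BS} was lowered to $\frac32\,2^{\binom d2}n^d$ nondegenerate positive solutions by Wang and Wang \cite{WW}, who also showed that the maximum for $n=d=2$ is $8$. Bihan \cite{B1} obtained bounds that depend on signs, by subtracting forced zeros from the B\'ezout number $2^{\binom d2}n^d$ in the Khovanskii--Rolle method. For $n,d\ge2$ we know of no earlier rule that has been shown to be sharp, with arbitrarily many solutions, for each support in an explicit open family.

These upper bounds all rest on Rolle's theorem. We count complex solutions instead. The \emph{sector} of $\A$ is
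\[
S_\A=\{e^{\xi+\ii\theta}\;:\;\xi,\theta\in\R^n,\ |\langle a_j-a_l,\theta\rangle|<\pi\text{ for all }j,l\}\subset(\C^*)^n,
\]
and $s_\A(C)$ denotes the number of solutions of \eqref{E:system} in $S_\A$. A point of $S_\A$ determines its vector $\theta$, so the real points of $S_\A$ are the positive ones. Hence $s_\A(C)-n_\A(C)$ is even and nonnegative.

Our first result, Theorem~\ref{T:circuit}, is that \eqref{E:BDF} remains true with $s_\A(C)$ on the left, and that
\begin{equation}\label{E:equality}
s_\A(C)=1+\sgnvar(\mu)
\end{equation}
whenever no proper partial sum vanishes. Theorem~\ref{T:converse} is a converse: the values of one monomial at these solutions can be prescribed, together with their multiplicities. In one variable, roots in sectors were studied by Nekrassoff \cite{Ne} for trinomials and by Obreshkoff \cite{Ob} in connection with Descartes' rule.

Equality \eqref{E:equality} shows how to leave the class of circuits. Theorem~\ref{T:general} gives a rule of signs for every support, in terms of a connected component of a polyhedral set of arguments. In Theorem~\ref{T:polygon} we evaluate it for $d=2$. The partial sums $\mu_j=b_0+\dots+b_j$ are now the vertices of a closed plane polygon. Suppose that the $P_j$ span, in their given order, the extreme rays of a convex cone, and that the $\mu_j$ are in convex position, in any order. We again get an exact formula for $s_\A(C)$, and it implies
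\begin{equation}\label{E:m2}
n_\A(C)\le m^2,
\end{equation}
where $m$ is the number of cyclic descents of the permutation that records the positions of the $\mu_j$ on their convex hull. This bound does not involve $n$. By Theorem~\ref{T:sharp}, it is attained for every support whose polygon turns around some point in steps smaller than $2\pi/3$.

\begin{example}
Let $\A=\{(2,0),(2,1),(0,2),(-1,1),(0,0)\}$. For a suitable $B$ the partial sums are $(2,1)$, $(0,1)$, $(1,0)$, $(1,2)$, $(0,0)$. They form a pentagram, and $m=2$. If the maximal minors of $P$ are positive, the system has exactly $4$ solutions in $S_\A$, so $n_\A(C)\le4$. The normalized volume of $\A$ and the bound of \cite{WW} are both $8$.
\end{example}

One would like a rule that is sharp for \emph{every} support, as \eqref{E:BDF} is for circuits. We end the paper by showing that no rule in the form used in \cite{BDF} can do this, already for $n=d=2$ (Proposition~\ref{P:norule}). In particular, we do not claim that Theorem~\ref{T:general} is always sharp, or that it always improves on \cite{B1}. We also do not know whether the number in Theorem~\ref{T:polygon} is attained by positive solutions for every polygon in convex position.

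\section{An exact rule of signs for circuits}\label{S:circuits}

In this section $\A$ is a circuit. We assume that $\ker C$ contains a positive vector, since otherwise $n_\A(C)=0$. The vectors $P_j\in\R^2$ then lie in an open half-plane. The following definition is taken from \cite{BDF}, except that we omit the last partial sum, which is always zero.

\begin{definition}
Group the indices $j$ according to the ray spanned by $P_j$, and list the groups $K_0,\dots,K_{k-1}$ in the angular order of these rays. We call this the \emph{ordered partition of $C$}. Put $\mu=(\mu_0,\dots,\mu_{k-2})$, where $\mu_\ell=\sum_{j\in K_0\cup\dots\cup K_\ell}b_j$.
\end{definition}

\begin{thm}\label{T:circuit}
We have $n_\A(C)\le s_\A(C)\le 1+\sgnvar(\mu)$. If no entry of $\mu$ vanishes, then $s_\A(C)=1+\sgnvar(\mu)$.
\end{thm}

The proof reduces to one variable. Let $D=\C\setminus(-\infty,0]$, let $\Log$ be the principal logarithm, and put $q_\tau(y)=(1-\tau)y+\tau$. For $c\in\R$ and $0=\tau_0\le\dots\le\tau_{k-1}=1$, the function
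\begin{equation}\label{E:G}
G(y)=\sum_{\ell=0}^{k-2}\mu_\ell\bigl(\Log q_{\tau_\ell}(y)-\Log q_{\tau_{\ell+1}}(y)\bigr)-c
\end{equation}
is holomorphic on $D$ and real on $(0,\infty)$.

\begin{lemma}\label{L:count}
Let $\mu$ be any nonzero real sequence, and let the $\tau_\ell$ be distinct. Then $G$ has at most $1+\sgnvar(\mu)$ zeros in $D$. It has exactly this many if no $\mu_\ell$ vanishes.
\end{lemma}

\begin{proof}
Put $y_\ell=-\tau_\ell/(1-\tau_\ell)$, so that $0=y_0>\dots>y_{k-1}=-\infty$. On the upper side of the interval $(y_{\ell+1},y_\ell)$ we have $\im G=\pi\mu_\ell$. In particular $G\not\equiv0$.

Assume first that no $\mu_\ell$ vanishes, and set $\mu_{-1}=\mu_{k-1}=0$. If $\mu_{\ell-1}=\mu_\ell$, then $\tau_\ell$ cancels from \eqref{E:G}. So we may assume that $\epsilon_\ell=\sgn(\mu_\ell-\mu_{\ell-1})$ is nonzero for $0\le\ell\le k-1$. As $y$ tends to $y_\ell$ on the Riemann sphere, $\im G$ stays bounded and $\re G\to-\epsilon_\ell\infty$.

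Apply the argument principle to $D$ with small discs around the $y_\ell$ removed. By symmetry, the number of zeros is $1/\pi$ times the variation of $\arg G$ along the upper half of the boundary. The variation along the circular arcs tends to $0$ as the discs shrink. Along the interval from $y_{\ell+1}$ to $y_\ell$, the value of $G$ stays on the line $\im G=\pi\mu_\ell$ and moves from $-\epsilon_{\ell+1}\infty$ to $-\epsilon_\ell\infty$. This contributes $\frac\pi2\sgn(\mu_\ell)(\epsilon_\ell-\epsilon_{\ell+1})$. Summing by parts, the number of zeros is
\[
\frac12\sum_{\ell=0}^{k-1}\epsilon_\ell(\sgn\mu_\ell-\sgn\mu_{\ell-1})
=\frac12\sum_{\ell=0}^{k-1}|\sgn\mu_\ell-\sgn\mu_{\ell-1}|=1+\sgnvar(\mu).
\]

In general, replace the zero entries of $\mu$ by small nonzero numbers without changing $\sgnvar(\mu)$, and use Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:circuit}]
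We use Gale duality as in \cite{BS}, keeping track of the branches of the logarithms. Renumber and translate $\A$ so that $0\in K_0$, $n+1\in K_{k-1}$ and $a_{n+1}=0$. Each $P_j$ is a nonnegative combination of $P_0$ and $P_{n+1}$. So the complex vectors $p\in\ker C$ with $p_{n+1}=1$ are parametrized by $y=p_0$, as
\begin{equation}\label{E:param}
p_j(y)=e_j\,q_{\tau_\ell}(y),\qquad j\in K_\ell,
\end{equation}
where $e_j>0$, $e_0=e_{n+1}=1$ and $0=\tau_0<\dots<\tau_{k-1}=1$. Summation by parts gives $\sum_jb_j\Log p_j(y)=G(y)$, with $c=-\sum_jb_j\log e_j$.

Let $x=e^z$ be a solution in $S_\A$, with $z=\xi+\ii\theta$ as in the definition. Since $|\langle a_j,\theta\rangle|<\pi$, the number $y=x^{a_0}$ lies in $D$, and
\begin{equation}\label{E:logs}
\langle a_j,z\rangle=\Log p_j(y),\qquad j=0,\dots,n.
\end{equation}
Hence $G(y)=0$. Conversely, if $y\in D$ and $G(y)=0$, then \eqref{E:logs} has a unique solution $z$. The arguments of all the $p_j(y)$ lie between $0$ and $\arg y$, so $e^z$ is a solution in $S_\A$. It is positive exactly when $y>0$.

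This bijection preserves multiplicities. Indeed, both multiplicities equal the intersection multiplicity of the hyperplane and the smooth curve in $\C^{n+1}$ that are parametrized by the two sides of \eqref{E:logs}. If $\mu\ne0$, we conclude by Lemma~\ref{L:count}. If $\mu=0$, then $G$ is constant and $S_\A$ contains no isolated solution.
\end{proof}

The condition for equality cannot be dropped. For $\mu=(1,0,-1)$ the equation $G=0$ reads $q_{\tau_1}(y)q_{\tau_2}(y)=e^{-c}y$, and both roots are negative when $c$ is large.

\section{A rule of signs beyond circuits}\label{S:beyond}

\subsection{Arbitrary supports}
Let $d\ge1$ be arbitrary and let $C$ be uniform. Put $\T=(\R/2\pi\Z)^n$, and from now on write $\theta_j=\langle a_j,\theta\rangle$.

For each set $J$ of $d+2$ indices, the row space of $C$ contains a vector $c^J$ with support $J$. For each set $\sigma$ of $n+1$ indices, $\ker C$ contains a real vector $\gamma^\sigma$ with support $\sigma$. Both are unique up to scaling, and by Cramer's rule their entries are signed maximal minors of $C$.

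\begin{definition}\label{D:V}
Let $\K\subset\T$ be the set of all $\theta$ such that
\[
0\in\conv\{\sgn(c^J_j)\,e^{\ii\theta_j}\;:\;j\in J\}\quad\text{for every }J.
\]
Let $\K_0$ be the connected component of $0$ in $\K$, taken to be empty if $0\notin\K$. Let $\Theta_\sigma\subset\T$ be the set of all $\theta$ such that $\sgn(\gamma_j^\sigma)e^{\ii\theta_j}$ is the same for all $j\in\sigma$. Choose generic heights $h_0,\dots,h_{N-1}\in\Z$ and put
\[
V=\sum_\sigma|\Theta_\sigma\cap\K_0|,
\]
where $\sigma$ runs over the $n$-simplices of the regular triangulation of $\A$ given by $h$.
\end{definition}

The set $\K$ is closed, and it is a union of cells of the arrangement $\theta_j-\theta_l\in\pi\Z$. So it has finitely many components, and $V$ can be computed from $\A$ and the signs of the maximal minors of $C$. The argument of every solution lies in $\K$, because complex numbers in an open half-plane cannot sum to zero.

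The condition for a single $J$ is the one behind the lopsided coamoeba of Forsg{\aa}rd and Johansson \cite{FJ}. Forsg{\aa}rd \cite[Section~7]{F} used components of such sets to separate the roots of certain bivariate systems supported on circuits.

\begin{thm}\label{T:general}
Let $\A$ be any support and let $C$ be uniform. The number $V$ does not depend on $h$, and \eqref{E:system} has at most $V$ isolated solutions with argument in $\K_0$. In particular,
\[
n_\A(C)\le V\le n!\vol(\conv\A).
\]
Assume in addition that
\begin{itemize}
\item[$(*)$] there are no $\theta\in\K_0$ and nonzero $p\in\C^N$ such that $Cp=0$, $p_j\in\R_{\ge0}\,e^{\ii\theta_j}$ for all $j$, and the $a_j$ with $p_j\neq0$ lie in one proper face of $\conv\A$.
\end{itemize}
Then all solutions with argument in $\K_0$ are isolated, and there are exactly $V$ of them.
\end{thm}

Condition $(*)$ holds whenever no facet contains more than $n$ points of $\A$, since a nonzero vector of $\ker C$ has at least $n+1$ nonzero entries.

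\begin{proof}
For $\lambda\in(\C^*)^N$, let $F_\lambda$ be the system with coefficients $c_{i,j}\lambda_j$. Choose an open set $W\supset\K_0$ in $\T$ with $\overline W\cap\K=\K_0$. Each point of the compact set $\partial W$ fails the test of Definition~\ref{D:V} for some $J$, and failure is an open condition. So there is $\varepsilon>0$ such that no $F_\lambda$ with $\lambda$ in
\[
\Lambda=\{\lambda\;:\;|\arg\lambda_j|<\varepsilon\text{ for all }j\}
\]
has a solution with argument in $\partial W$.

The pairs $(x,\lambda)$ such that $x$ solves $F_\lambda$ form a smooth variety of dimension $N$, because the equations are linear of rank $n$ in $\lambda$. Hence, over a Zariski open dense set $Z\subset(\C^*)^N$, the solutions are simple and form a finite covering. The set $Z\cap\Lambda$ is connected and dense in $\Lambda$. Therefore the number of solutions with argument in $W$ is a constant $v$ on $Z\cap\Lambda$.

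We compute $v$ by the polyhedral degeneration of \cite{HS}. Take $\lambda_j=t^{h_j}$ with $t>0$ small. Let $\sigma$ be a simplex of the triangulation, and let $w\in\R^n$ be the slope of the corresponding lower facet of the lifted configuration. After substituting $x=t^{-w}\tilde x$ and dividing by a power of $t$, the system tends to its truncation to $\sigma$ as $t\to0$. The truncation says that $(\tilde x^{a_j})_{j\in\sigma}$ is proportional to $\gamma^\sigma$. It has $n!\vol(\sigma)$ solutions, all simple, one for each argument in $\Theta_\sigma$.

By the implicit function theorem we get $n!\vol(\conv\A)$ simple solutions of $F_\lambda$. They are distinct, because different simplices have different slopes. Their arguments tend to the points of the sets $\Theta_\sigma$, which therefore lie in $\K$. So exactly $V$ of these solutions have argument in $W$. They all persist when $\lambda$ is moved slightly into $Z$. There are then no other solutions, since $n!\vol(\conv\A)$ bounds the number of isolated solutions by the Bernstein--Kouchnirenko theorem \cite{Be}. Thus $v=V$.

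An isolated solution of \eqref{E:system} of multiplicity $r$ splits into $r$ solutions of $F_\lambda$ for $\lambda\in Z$ near $\mathbf 1=(1,\dots,1)$. This proves the upper bound.

Now assume $(*)$. We claim that, for $\lambda$ near $\mathbf 1$, the solutions with argument in $\overline W$ stay in a compact subset of $(\C^*)^n$. Otherwise there is a sequence of pairs $(x,\lambda)$ with $\lambda\to\mathbf 1$ and $\log|x|\to\infty$. After passing to a subsequence, $\arg x$ tends to some $\theta\in\K\cap\overline W=\K_0$, the direction of $\log|x|$ tends to some $u$, and $(\lambda_jx^{a_j})_j/\max_l|x^{a_l}|$ tends to a nonzero $p\in\ker C$. We have $p_j=0$ unless $a_j$ maximizes $\langle\cdot,u\rangle$ on $\A$, contrary to $(*)$.

So the solutions of \eqref{E:system} with argument in $W$ form a compact analytic subset of an open set of $\C^n$, hence a finite set. As $\lambda\to\mathbf 1$ in $Z$, the $V$ solutions of $F_\lambda$ with argument in $W$ approach this set. Its total multiplicity is therefore $V$.
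\end{proof}

If $C$ is not uniform, then $n_\A(C)\le V$ holds for any uniform sign pattern that occurs arbitrarily close to $C$. Indeed, under a small perturbation an isolated positive solution splits into solutions with arguments near $0$, and these arguments lie in $\K_0$.

\subsection{Supports with $n+3$ points}
Let $d=2$, and read indices modulo $N=n+3$. Put $\mu_j=b_0+\dots+b_j\in\R^2$, so that $\mu_{N-1}=0$. The segments $E_j=[\mu_{j-1},\mu_j]$ form a closed polygon $\mu$ with edge vectors $b_j$.

\begin{definition}
We call $C$ \emph{convexly ordered} if $P$ can be chosen with $\det(P_i,P_j,P_l)>0$ for all $i<j<l$. We call $\mu$ \emph{inscribed} if the $\mu_j$ are $N$ distinct vertices of their convex hull.

If $\mu$ is inscribed, number these vertices counterclockwise, and let $\nu_j$ be the number given to $\mu_j$. The number of \emph{cyclic descents} is
\[
m=|\{j\in\Z/N\Z\;:\;\nu_j<\nu_{j-1}\}|.
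\]
Let $\alpha_j$ be the counterclockwise arc of the boundary of the hull from $\mu_{j-1}$ to $\mu_j$. These arcs cover the boundary $m$ times. Among the unordered pairs $\{i,j\}$ such that $\alpha_i\cup\alpha_j$ is the whole boundary, let $r_1$ count those with consecutive indices, and let $r_2$ count the others.
\end{definition}

A matrix $C$ can be convexly ordered by renumbering exactly when the cone $\ker C\cap\R^N_{\ge0}$ has $N$ facets. The vectors $(1,\mu_j)$ are Gale dual to the vectors $a_{j+1}-a_j$. So the orientations of the triples of points $\mu_j$ are given by determinants of $n$ of these differences. Such determinants are maximal minors of the Cayley matrix $A*\dots*A$, which is the kind of data used in \cite{BDF}.

\begin{thm}\label{T:polygon}
Let $d=2$, let $C$ be convexly ordered, and let $\mu$ be inscribed. Then \eqref{E:system} has finitely many solutions in $S_\A$, and
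\[
n_\A(C)\le s_\A(C)=V=m^2-r_1-2r_2.
\]
\end{thm}

We first identify $\K_0$. For $\theta\in\R^n$, put $\delta_j=\theta_{j+1}-\theta_j$ and $\wid(\theta)=\max_j\theta_j-\min_j\theta_j$. Since $\sum_j\delta_j\mu_j=-\sum_j\theta_jb_j$, the map $\theta\mapsto\delta$ is an isomorphism from $\R^n$ onto the space of solutions of
\begin{equation}\label{E:delta}
\sum_j\delta_j=0,\qquad\sum_j\delta_j\mu_j=0.
\end{equation}
Define
\[
O=\{\theta:|\delta_j|<\pi\text{ for all }j\},\qquad
U=\Bigl\{\theta:\sum_j|\delta_j|=2\wid(\theta)\le2\pi\Bigr\}.
\]
The set $O$ embeds in $\T$ as an open subset. The set $U$ is compact and star-shaped about $0$.

The vectors of $\ker C$ that vanish at two indices $i$ and $j$ are the multiples of $\gamma^{ij}=(\det(P_i,P_j,P_l))_l$. If $i$ and $j$ are consecutive, its other entries all have one sign. If not, it is positive on one of the two cyclic intervals between $i$ and $j$, and negative on the other.

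\begin{lemma}\label{L:component}
Under the hypotheses of Theorem~\ref{T:polygon}, we have $\K_0=U\subset O$. A solution has its argument in $\K_0$ if and only if it lies in $S_\A$.
\end{lemma}

\begin{proof}
Let $\theta\in U$. If $|\delta_j|=\pi$, then all other nonzero $\delta_l$ have the opposite sign. Then \eqref{E:delta} makes $\mu_j$ a convex combination of the other $\mu_l$, which is excluded. So $U\subset O$.

The nonzero entries of each $c^J$ alternate in sign. Hence $\theta\in\K$ if and only if, for generic $\phi$, the sequence $\sin(\theta_j-\phi)$ has at most two sign changes. It makes no difference here to count sign changes cyclically. For $\theta\in O$, the cyclic count is the total number of times that the closed path $\theta_0,\theta_1,\dots,\theta_N$ in $\R$ crosses the levels $\phi+\pi\Z$. Each level between the minimum and the maximum is crossed at least twice. So the condition says that $\wid(\theta)\le\pi$ and that no generic level is crossed more than twice. Thus $\K\cap O=U$. This set is open in $\K$, compact and connected, so it equals $\K_0$.

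A solution in $S_\A$ has its argument in $\K\cap O=U$. Conversely, let $x$ be a solution with argument $\theta\in U$, and suppose that $\theta_j-\theta_i=\pi$ for some $i,j$. Since $U\subset O$, the indices $i$ and $j$ are not consecutive. The vector $(\im x^{a_l-a_i})_l\in\ker C$ is nonnegative and vanishes at $i$ and $j$. As $\gamma^{ij}$ has entries of both signs, this vector is zero. Then every $\theta_l$ equals $\theta_i$ or $\theta_j$, which contradicts $U\subset O$. So $\wid(\theta)<\pi$.
\end{proof}

For $i\neq j$, put $w_{ij}=1$ if $E_i$ and $E_j$ are consecutive, $w_{ij}=2$ if they cross, and $w_{ij}=0$ if they are disjoint. No three $\mu_l$ are collinear, so $w_{ij}=0$ when $b_i$ and $b_j$ are parallel. For $u\in\R^2$ not parallel to any $b_j$, let $V(u)$ be the sum of the $w_{ij}$ over the unordered pairs with $u\in\R_{>0}b_i+\R_{>0}b_j$.

\begin{lemma}\label{L:formula}
For every inscribed polygon in $\R^2$ we have $V(u)=m^2-r_1-2r_2$.
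\end{lemma}

\begin{proof}
Let $u$ turn counterclockwise past the ray of $b_i$, and put $L(v)=\det(b_i,v-\mu_i)$. The contribution to $V(u)$ of the pairs containing $i$ changes by
\[
\sum_{j\ne i}w_{ij}\sgn\det(b_i,b_j)=\sum_j\bigl(\sgn L(\mu_j)-\sgn L(\mu_{j-1})\bigr)=0.
\]
So $V(u)$ does not depend on $u$. It follows that it is constant under deformations of the inscribed polygon. Put the origin inside the hull, and interpolate linearly between the gauge function of the hull and the Euclidean norm. Moving the vertices radially, we deform $\mu$ through inscribed polygons to one with vertices on the unit circle. We may assume that $\mu$ is of this kind. Averaging over $u$ gives
\[
2\pi V(u)=\sum_{i<j}w_{ij}\,\beta_{ij},
\]
where $\beta_{ij}\in[0,\pi]$ is the angle between $b_i$ and $b_j$.

Let $\chi_j$ be the indicator function of $\alpha_j$, with value $\frac12$ at the endpoints, so that $\sum_j\chi_j\equiv m$. Put
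\[
s_{ij}=\tfrac12\bigl(\chi_j(\mu_{i-1})+\chi_j(\mu_i)\bigr),\qquad
I_{ij}=s_{ij}|\alpha_i|+s_{ji}|\alpha_j|-|\alpha_i\cap\alpha_j|.
\]
Each of the three terms of $I_{ij}$, summed over all ordered pairs $(i,j)$, has absolute value $2\pi m^2$. Since $I_{ii}=0$, we get $\sum_{i<j}2I_{ij}=2\pi m^2$. With $\ell=|\alpha_i|+|\alpha_j|$, the inscribed angle theorem gives the following values.
\begin{itemize}
\item If the edges cross, then $2I_{ij}=\ell-2|\alpha_i\cap\alpha_j|=2\beta_{ij}$.
\item If the edges are disjoint, and the arcs are disjoint or nested, then $2I_{ij}=0$.
\item If the edges are disjoint and the arcs cover the circle, then $2I_{ij}=4\pi$.
\item If the edges are consecutive and $\ell<2\pi$, then $2I_{ij}=\ell/2=\beta_{ij}$.
\item If the edges are consecutive and $\ell>2\pi$, then $2I_{ij}=4\pi-\ell/2=\beta_{ij}+2\pi$.
\end{itemize}
Adding these gives $m^2=V(u)+r_1+2r_2$.
\end{proof}

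\begin{proof}[Proof of Theorem~\ref{T:polygon}]
Let $\sigma$ be the complement of any pair $\{i,j\}$. We claim that
\begin{equation}\label{E:w}
|\Theta_\sigma\cap U|=w_{ij}.
\end{equation}
Let $\theta\in\Theta_\sigma\cap U$. Since $U\subset O$, we have $\delta_l=0$ for $l\notin\{i-1,i,j-1,j\}$. If $i$ and $j$ are consecutive, then \eqref{E:delta} is an affine relation among three noncollinear points. So $\theta=0$, and this point does lie in $\Theta_\sigma$. If they are not consecutive, then $\delta_{i-1}+\delta_i=\pm\pi$ and $\delta_{j-1}+\delta_j=\mp\pi$. There is no cancellation in either sum, because $\sum_l|\delta_l|\le2\pi$. Now \eqref{E:delta} says that $E_i$ and $E_j$ meet, and that the $|\delta_l|/\pi$ are the barycentric coordinates of the common point. Conversely, a crossing gives in this way two opposite points of $\Theta_\sigma\cap U$. This proves \eqref{E:w}.

The set $\sigma$ is affinely independent exactly when $b_i$ and $b_j$ are linearly independent. In that case, subtract an affine function from $h$ so that it vanishes on $\sigma$. This does not change $u=\sum_lh_lb_l$, so $u=h_ib_i+h_jb_j$. The simplex $\sigma$ belongs to the triangulation exactly when $h_i,h_j>0$. Hence $V=V(u)$.

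It remains to check $(*)$. A vector $p$ as in $(*)$ has at most two zero entries. An affine function that cuts out the face then gives a nontrivial linear relation among at most two of the $b_l$. No $b_l$ is zero, so $p$ vanishes at two indices $i,j$ with $b_i$ parallel to $b_j$. Then $p$ is a multiple of $\gamma^{ij}$, so $\theta\in\Theta_\sigma\cap U$, while $w_{ij}=0$. This contradicts \eqref{E:w}. The result now follows from Theorem~\ref{T:general} and Lemmas~\ref{L:component} and~\ref{L:formula}.
\end{proof}

\begin{remark}
Theorem~\ref{T:general} gives back \eqref{E:BDF} when $\A$ is a circuit, $C$ is uniform, and no entry of $\mu$ vanishes. Number $\A$ so that $K_j=\{j\}$. The proof of Lemma~\ref{L:component} applies with the open path $\theta_0,\dots,\theta_{n+1}$, with at most one sign change, and with $U$ the set of $\theta$ for which this path is monotone of width at most $\pi$. Indeed, a step $\delta_j=\pm\pi$ would be the only nonzero step, and would force $\mu_j=0$. Hence $V=s_\A(C)=1+\sgnvar(\mu)$.
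\end{remark}

\begin{remark}
Convex position is necessary for an exact count in $S_\A$. Suppose that no three $\mu_j$ are collinear and that $\mu$ is not inscribed. After a cyclic renumbering, $\mu_{N-1}$ is a convex combination of the other $\mu_j$ with positive weights. By \eqref{E:delta} there is $\theta$ with $\theta_0<\dots<\theta_{N-1}=\theta_0+\pi$. For $0<t\le1$, the vectors $P_j=(1,\cos t\theta_j,\sin t\theta_j)$ define a convexly ordered matrix $C_t$, whose system has the solution $e^{\ii t\theta}$. This solution lies in $S_\A$ for $t<1$ and reaches the boundary at $t=1$. The isolated solutions in $S_\A$ for $t=1$ persist for nearby $t$. So the number of solutions in $S_\A$ cannot be finite and independent of $t$.
\end{remark}

\section{Optimality of our bounds}\label{S:optimal}

\subsection{Prescribing the solutions for a circuit}
We return to the notation of Section~\ref{S:circuits}.

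\begin{thm}\label{T:converse}
Let $\A$ be a circuit, let $K_0,\dots,K_{k-1}$ be an ordered partition of the indices with $\mu\ne0$, and let $i\in K_0$ and $j\in K_{k-1}$. Let $Q$ be any real monic polynomial of degree $1+\sgnvar(\mu)$ with no root in $(-\infty,0]$. Then there is a matrix $C$ with this ordered partition such that $x\mapsto x^{a_i-a_j}$ is a bijection from the solutions in $S_\A$ to the roots of $Q$. It preserves multiplicities, and positive solutions correspond to positive roots.
\end{thm}

Taking $Q$ with only positive roots recovers the sharpness of \eqref{E:BDF}. Every smaller number of the same parity occurs as well, with any pattern of multiplicities. For the classical rule and simple roots, the corresponding fact is in \cite{Gr}.

\begin{proof}
All $c$ and all strictly increasing $\tau$ arise from some $C$ through \eqref{E:param}. By the proof of Theorem~\ref{T:circuit}, it is enough to choose them so that $Q$ divides $G$ on $D$, because Lemma~\ref{L:count} then excludes further zeros.

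Put $s=\sgnvar(\mu)$, and choose $\ell_0<\dots<\ell_s$ such that the $\mu_{\ell_r}$ are nonzero and alternate in sign. The gaps $\eta_\ell=\tau_{\ell+1}-\tau_\ell$ range over a simplex. Let $\Sigma$ be its relatively open face on which exactly $\eta_{\ell_0},\dots,\eta_{\ell_s}$ are positive. Let $\mathcal Q\subset\R^{s+1}$ be the open convex set of polynomials allowed in the statement. Let $\mathcal R$ be the set of $Q\in\mathcal Q$ that divide $G$ for some $(c,\eta)\in\R\times\Sigma$. It is nonempty by Lemma~\ref{L:count}, applied to $(\mu_{\ell_0},\dots,\mu_{\ell_s})$.

Let $R(c,\eta,Q)$ be the real polynomial of degree at most $s$ that interpolates $G$ at the roots of $Q$, with multiplicities. By Cauchy's formula it depends analytically on its arguments. As coordinates on $\Sigma$ we take the $s$ distinct values $\tau'_1<\dots<\tau'_s$ of the $\tau_\ell$ in $(0,1)$. The partial derivatives of $G$ along $\R\times\Sigma$ are
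\[
-1\qquad\text{and}\qquad(\mu_{\ell_r}-\mu_{\ell_{r-1}})\,\frac{1-y}{q_{\tau'_r}(y)},\quad r=1,\dots,s.
\]
Their poles are distinct. So a nontrivial linear combination of them is a nonzero rational function with numerator of degree at most $s$, and $Q$ does not divide it. Thus the differential of $R$ along $\R\times\Sigma$ is invertible. By the implicit function theorem, $\mathcal R$ is open.

To see that $\mathcal R$ is closed in $\mathcal Q$, take a sequence in $\mathcal R$ with limit $Q\in\mathcal Q$. The corresponding constants $c$ are bounded, since each $G$ has a zero in a fixed compact subset of $D$. So along a subsequence $(c,\eta)$ converges in $\R\times\overline\Sigma$, and $Q$ divides the limit function. If the limit of $\eta$ were not in $\Sigma$, this function would be of the form \eqref{E:G} for a proper nonempty subsequence of $(\mu_{\ell_r})$. It would have at most $s$ zeros by Lemma~\ref{L:count}, which is impossible. Hence $\mathcal R=\mathcal Q$.

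Finally, fix $Q$ and a zero of $R$ in $\R\times\Sigma$. The implicit function theorem lets us give small positive values to the remaining gaps while keeping $R=0$.
\end{proof}

\subsection{Coefficient matrices from theta functions}
Let $d=2$, and identify $\R^2$ with $\C$. We will place the points $P_j$ on the oval of a real cubic curve. The construction is modelled on the generalized Chebyshev map of type $A_2$, which covers a triangular region $m^2$ times~\cite{HW}.

We recall some classical facts; see \cite[Chapter~I]{Mu}. For $M>0$ put
\[
\vartheta(t)=\sum_{\nu\in\Z}e^{-M(t-\nu)^2},\qquad q=e^{-\pi^2/M},\qquad\omega=\ii\pi/M.
\]
Up to a positive constant, this is Jacobi's theta function
\begin{equation}\label{E:product}
\prod_{l\ge1}(1+q^{2l-1}e^{2\pi\ii t})(1+q^{2l-1}e^{-2\pi\ii t}).
\end{equation}
It has period $1$ and satisfies $\vartheta(t+\omega)=q^{-1}e^{-2\pi\ii t}\vartheta(t)$. Modulo $\Z+\Z\omega$, its only zero is a simple one at $(1+\omega)/2$.

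Let $\mathcal L$ be the real vector space of entire functions $g$, real on $\R$, such that $g/\vartheta^3$ has periods $1$ and $\omega$. It has dimension $3$ by the Riemann--Roch theorem. It contains
\[
g_z(t)=\vartheta(t-z_1)\vartheta(t-z_2)\vartheta(t-z_3)
\]
for every $z$ in the torus $X=\{z\in(\R/\Z)^3:z_1+z_2+z_3=0\}$.

By Abel's theorem, a nonzero $g\in\mathcal L$ has three zeros modulo $\Z+\Z\omega$, with sum $3(1+\omega)/2$. They cannot all be real. So the evaluations at three distinct points of $\R/\Z$ are linearly independent on $\mathcal L$. By continuity, their determinant has constant sign on the triples $t<t'<t''<t+1$.

\begin{lemma}\label{L:theta}
Let $t_0<\dots<t_{N-1}<t_0+1$ and $c\in\C$. Suppose that the closed curve
\[
f(t)=\sum_jb_j\log\vartheta(t-t_j)-c,\qquad t\in\R/\Z,
\]
satisfies $\max|f|<2\min|f|$ and has winding number $m\ge1$ about $0$. Then there is a convexly ordered $C$ for which \eqref{E:system} has at least $m^2$ distinct positive solutions.
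\end{lemma}

\begin{proof}
Choose $e_j>0$ with $\sum_jb_j\log e_j=-3c$, and let $C$ have kernel $\{(e_jg(t_j))_j:g\in\mathcal L\}$. By the above, $C$ is convexly ordered. For $z\in X$, the positive vector $p_j=e_jg_z(t_j)$ satisfies
\[
\sum_jb_j\log p_j=f(z_1)+f(z_2)+f(z_3).
\]
When this sum vanishes, $p$ is proportional to $(x^{a_j})_j$ for a positive solution $x$. This solution determines $g_z$ up to a scalar, and hence $z$ up to order. So we need $m^2$ unordered triples in $X$ on which the sum vanishes.

The numbers $|f(z_1)|,|f(z_2)|,|f(z_3)|$ satisfy the strict triangle inequalities. Hence there are unique continuous functions $\zeta_2,\zeta_3\colon X\to S^1$ with $\im\zeta_2>0>\im\zeta_3$ and
\[
|f(z_1)|+|f(z_2)|\,\zeta_2(z)+|f(z_3)|\,\zeta_3(z)=0.
\]
Put $\hat f=f/|f|$, and define $\Phi\colon X\to S^1\times S^1$ by
\[
\Phi(z)=\left(\frac{\hat f(z_2)}{\hat f(z_1)\zeta_2(z)},\ \frac{\hat f(z_3)}{\hat f(z_1)\zeta_3(z)}\right).
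\]
This map is homotopic to $\Phi_0(z)=(e^{2\pi\ii m(z_2-z_1)},e^{2\pi\ii m(z_3-z_1)})$, which is a covering with $3m^2$ sheets. We use the standard lifting argument of Nielsen theory. Lifting the homotopy gives $\Phi=\Phi_0\circ\Psi$, where $\Psi\colon X\to X$ is homotopic to the identity and hence onto. So $\Phi^{-1}(1,1)$ has at least $3m^2$ points.

At each of these points $f(z_1)+f(z_2)+f(z_3)=0$ and $\det(f(z_1),f(z_2))>0$. An odd permutation of $z$ reverses the sign of this determinant. So each unordered triple occurs at most three times.
\end{proof}

\subsection{Sharpness for $n+3$ monomials}

\begin{thm}\label{T:sharp}
Let $d=2$.
\begin{enumerate}
\item Let $\A$ be any support whose polygon $\mu$ is inscribed. Suppose that, for some choice of $B$ and some point $o$, all the oriented angles from $\mu_{j-1}-o$ to $\mu_j-o$ lie in $(0,2\pi/3)$. Then the maximum of $n_\A(C)$ over convexly ordered $C$ equals $m^2$.
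\item For all $n\ge2$ and $1\le m\le(n+2)/2$, there are a support whose polygon is inscribed with $m$ cyclic descents and a convexly ordered $C$ such that $n_\A(C)=m^2$.
\end{enumerate}
In both cases the bound is attained by nondegenerate solutions.
\end{thm}

\begin{proof}
By Theorem~\ref{T:polygon}, it suffices to meet the hypotheses of Lemma~\ref{L:theta}.

(1) Call the angles $\phi_j$. Draw the tangent lines to the unit circle whose counterclockwise directions are the vectors $\mu_j-o$. They form a closed circumscribed polygon $\Pi$, whose edge vectors are $\ell_j(\mu_j-o)$ with $\ell_j>0$. Its vertices have modulus $1/\cos(\phi_j/2)<2$, so $\Pi$ lies in the annulus $1\le|y|<2$.

Since $\sum_j\ell_j(\mu_j-o)=0$, the point $o$ is interior to the hull of the $\mu_j$. It sees the arc $\alpha_j$ under the angle $\phi_j$. Thus $\sum_j\phi_j=2\pi m$, and $\Pi$ winds $m$ times about $0$.

Choose $t_{j+1}-t_j=\ell_j/\sum_l\ell_l$, where $t_N=t_0+1$. As $M\to\infty$, the curve $\frac1M\sum_jb_j\log\vartheta(t-t_j)$ converges uniformly to
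\[
f_\infty(t)=-\sum_jb_j\dist(t-t_j,\Z)^2.
\]
Since $\sum_jb_j=0$, this curve is piecewise linear, and its derivative jumps by $2b_j$ at $t_j+\frac12$. So there is a point $o'$ such that the derivative on each interval $(t_j+\frac12,t_{j+1}+\frac12)$ is $2(\mu_j-o')$. Periodicity forces $o'=o$. Hence $f_\infty$ traces a translate of a positive multiple of $\Pi$, and Lemma~\ref{L:theta} applies for large $M$ and suitable $c$.

(2) Start from the polygon with vertices $\zeta^j$, where $\zeta=e^{2\pi\ii m/N}$, so that $b_j=(1-\zeta^{-1})\zeta^j$. Take $t_j=j/N$ and $c=0$. By \eqref{E:product}, the Fourier coefficients $\kappa_\nu$ of $\log\vartheta$ satisfy $|\kappa_\nu|=q^{|\nu|}/(|\nu|(1-q^{2|\nu|}))$ for $\nu\ne0$. We get
\[
f(t)=N(1-\zeta^{-1})\sum_{\nu\equiv m\bmod N}\kappa_\nu e^{2\pi\ii\nu t}.
\]
Since $2m<N$, the term $\nu=m$ dominates as $q\to0$. So $f$ satisfies the hypotheses of Lemma~\ref{L:theta} for small $M$.

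These hypotheses are open in the $b_j$. Move the vertices slightly to distinct rational points of the unit circle. The polygon is now inscribed, and its arcs still cover the circle $m$ times. Its edge vectors are rational, so they are Gale dual to a configuration in $\Z^n$. The points of this configuration are distinct. Indeed, $a_i=a_j$ would make the other $N-2\ge3$ edges parallel, and two of these are consecutive.
\end{proof}

\subsection{No rule is sharp for all supports}
The rule \eqref{E:BDF} uses the signs of the maximal minors of $C$ and the signs of finitely many linear forms in the maximal minors of $A$. So does Theorem~\ref{T:polygon}. For general supports, data of this kind do not determine the optimal bound.

\begin{prop}\label{P:norule}
Let $n=d=2$, and fix any finite list of linear forms in the maximal minors of $A$. There are two supports $\A,\A'\subset\Z^2$ on which each of these forms has the same sign, and a sign pattern for the maximal minors of $C$, with the following property. Every $C$ with this pattern has $n_\A(C)\le2$, and some $C$ with this pattern has $n_{\A'}(C)\ge4$.
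\end{prop}

\begin{proof}
We may use rational exponents, since clearing denominators changes neither the signs nor the number of positive solutions. For $0<\sigma<\rho<1$, consider the support $\{(0,0),(\pm1,1),(\pm\rho,\sigma)\}$ and the systems
\[
x_2(c_1x_1+c_2x_1^{-1})=1,\qquad x_2^\sigma(c_3x_1^\rho+c_4x_1^{-\rho})=1,\qquad c_1,\dots,c_4>0.
\]
Up to row operations, these are all the systems with one sign pattern of minors. Eliminate $x_2$, and let $u$ be a suitable translate of $\log x_1$. We obtain
\[
H(u):=\log\cosh(\rho u-c)-\sigma\log\cosh u=c',
\]
where $c$ and $c'$ are arbitrary real numbers. At a critical point of $H$ we have $\rho\tanh(\rho u-c)=\sigma\tanh u$, and therefore
\[
H''(u)=\rho^2-\sigma+\sigma(1-\sigma)\tanh^2u.
\]

If $\sigma<\rho^2$, every critical point is a nondegenerate minimum, so there are at most two solutions. If $\sigma>\rho^2$ and $c=0$, then $H$ has a strict local maximum $H(0)=0$ and tends to $+\infty$ at both ends. So there are at least four solutions for small $c'<0$.

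On this family of supports, each maximal minor of $A$ is a linear combination of $1,\rho,\sigma,\rho\sigma$. A nonzero combination of these restricts to a nonzero polynomial on the parabola $\sigma=\rho^2$. Choose a rational point of the parabola, with $0<\rho<1$, at which no form of the list vanishes, except those that vanish on the whole family. Two nearby rational points on opposite sides of the parabola give $\A$ and $\A'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem{B1} F.~Bihan, \emph{Descartes' rule of signs for polynomial systems}, arXiv:2610.06435 (2026).

\bibitem{B2} F.~Bihan, \emph{Budan--Fourier theorem for circuit polynomial systems}, arXiv:2611.12613 (2026).

\bibitem{BD} F.~Bihan and A.~Dickenstein, \emph{Descartes' rule of signs for polynomial systems supported on circuits}, Int. Math. Res. Notices \textbf{22} (2017), 6867--6893.

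\bibitem{BDF} F.~Bihan, A.~Dickenstein and J.~Forsg{\aa}rd, \emph{Optimal Descartes' rule of signs for systems supported on circuits}, Math. Ann. \textbf{381} (2021), 1283--1307.

\bibitem{BS} F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. \textbf{7} (2007), 387--407.

\bibitem{F} J.~Forsg{\aa}rd, \emph{Coamoebas of polynomials supported on circuits}, arXiv:1601.05468 (2016).

\bibitem{FJ} J.~Forsg{\aa}rd and P.~Johansson, \emph{On the order map for hypersurface coamoebas}, Ark. Mat. \textbf{53} (2015), 79--104.

\bibitem{Gr} D.~J. Grabiner, \emph{Descartes' rule of signs: another construction}, Amer. Math. Monthly \textbf{106} (1999), 854--856.

\bibitem{HW} M.~E. Hoffman and W.~D. Withers, \emph{Generalized Chebyshev polynomials associated with affine Weyl groups}, Trans. Amer. Math. Soc. \textbf{308} (1988), 91--104.

\bibitem{HS} B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. \textbf{64} (1995), 1541--1555.

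\bibitem{Mu} D.~Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser, Boston, 1983.

\bibitem{Ne} P.~Nekrassoff, \emph{Ueber trinomische Gleichungen}, Math. Ann. \textbf{29} (1887), 413--430.

\bibitem{Ob} N.~Obreshkoff, \emph{Verteilung und Berechnung der Nullstellen reeller Polynome}, Deutscher Verlag der Wissenschaften, Berlin, 1963.

\bibitem{WW} M.~Wang and J.~Wang, \emph{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382 (2026).

\end{thebibliography}

\end{document}
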